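\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\val}{\operatorname{val}}

\title{Random Utility with Joint Choices:\\ A Flow Characterization for Four Alternatives\\ and a Barrier at Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that we observe the joint choices of two agents, or of one agent in two periods. Given marginality, nonnegativity of the joint Block--Marschak polynomials characterizes random utility when one agent has at most three alternatives, and is known to be insufficient otherwise. We find the missing conditions when one agent has four alternatives and the other has any number $n$. They are cut inequalities with coefficients $0$ and $\pm1$, and we determine exactly which of them are nonredundant. We then show that four is the largest number that admits such a result. With five alternatives against $n$, every linear characterization with integer coefficients has a coefficient of size $2^{\Omega(2^n/\sqrt n)}$. The two results extend to a classification for any number of agents.
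\end{abstract}

\section{Introduction}

Consider a population of pairs of agents. Each agent faces a choice set of her own, and the analyst records how often each pair of alternatives is chosen. The two agents may be spouses, or a single consumer at two dates. The random utility model for such data draws a pair of rankings from a fixed distribution, with arbitrary correlation, and lets each agent take her best available alternative. \citet{CMT} call this model separable random utility, and \citet{Li} studies it as a model of dynamic choice.

With one agent, the model is characterized by the nonnegativity of the Block--Marschak (BM) polynomials \citep{BM,Falmagne}. With two agents, the natural candidate requires that neither agent's choice frequencies depend on the other's choice set, and that the joint BM polynomials be nonnegative. The work just cited shows that this candidate is correct when one agent has at most three alternatives, and that it fails once both have four. Which conditions are missing has remained open. The characterizations that cover larger sets use either auxiliary variables or infinitely many inequalities.

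We answer two questions. The first is what replaces Falmagne's theorem beyond three alternatives. When one agent has four alternatives and the other has any number, we give a finite system of inequalities on the data that is necessary and sufficient, and from which no inequality can be removed (Theorem \ref{thm:four}). The system has two parts. One is the nonnegativity of the BM polynomials. The other consists of sums and differences of these polynomials, indexed by cuts in the lattice of the second agent's choice sets. The new inequalities go beyond the Bell-type inequalities used in earlier work on joint choice, which suffice exactly when the second agent has at most five alternatives (Proposition \ref{prop:bell}).

The second question is how far a theorem of this kind can be extended. We show that it cannot be extended to five alternatives. With five alternatives against $n$, every linear characterization must have coefficients that are doubly exponential in $n$ (Theorem \ref{thm:five}). For $n=20$, some coefficient has more than 2{,}400 digits. The same methods locate the boundary for any number of agents (Theorem \ref{thm:many}).

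Our method comes from \citet{KSS}, who study one agent when the choice frequencies of some alternatives are missing. They treat what is missing as an unknown flow in the network of \citet{Fiorini}, eliminate it with a feasibility theorem for flows, and prune the resulting cut conditions to the essential ones. In our problem no choice frequency is missing. What the analyst cannot see is how an agent's decisions in different choice sets are correlated. With four alternatives, this correlation turns out to consist of six separate unknown flows, so their method applies. With five, it consists of several flows that constrain one another, and we use this interaction to prove the lower bound.

\subsection{Motivating Example}\label{sec:example}

Let agent 1 choose among $a,b,c,d$ and agent 2 among $1,2,3,4$. Suppose that agent 1 takes $a$ or $b$ whenever one of them is available. She then has only two decisions to make: between $a$ and $b$ in the sets that contain both, and between $c$ and $d$ in the set $\{c,d\}$. Suppose that agent 2 treats $1$ and $2$ in the same way. Table \ref{tab:pr} gives the joint frequencies. This pattern is used by \citet{CMT} and goes back to \citet{PR}.

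\begin{table}[h]
\[
\begin{array}{c|cc|cc}
 & 1 & 2 & 3 & 4\\ \hline
a & 1/2 & 0 & 1/2 & 0\\
b & 0 & 1/2 & 0 & 1/2\\ \hline
c & 0 & 1/2 & 1/2 & 0\\
d & 1/2 & 0 & 0 & 1/2
\end{array}
\]
\caption{Each $2\times2$ block is the joint distribution of one decision of agent 1 and one decision of agent 2.}\label{tab:pr}
\end{table}

All joint BM polynomials are nonnegative, but no distribution over pairs of rankings generates the table. To see why, consider the share of pairs in which agent 1 has the ranking $a\succ b\succ c\succ d$. This share is not observed, since her two decisions are never seen together. We can nevertheless compute it in two ways. When agent 2 prefers $3$ to $4$, agent 1 chooses both $a$ and $c$, so the share is at least $1/2$. But agent 1 chooses $d$ when agent 2 prefers $1$ to $2$, and she chooses $b$ otherwise, so the share is $0$.

In the language of networks, an unobservable flow is forced to enter the node $\{3,4\}$ and is unable to leave it. When agent 2 has more alternatives, such an imbalance can be spread over a collection of nodes. Theorem \ref{thm:four} says that these imbalances are the only additional obstruction, and it says which ones must be checked.

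\subsection{Related Literature}

The closest results are those of \citet{Li} and \citet{CMT}. Li shows that marginality and BM nonnegativity suffice when every period but the last has three alternatives. Chambers, Masatlioglu, and Turansick show that they suffice when one agent's marginal data have a unique rationalization. Theorem \ref{thm:many} and Proposition \ref{prop:junction} contain these results as special cases.

Two characterizations cover all sizes. \citet{Li} uses a coherency axiom, which imposes every valid linear inequality. \citet{KAPG} impose products of BM inequalities on an unobserved extension of the data. For agents who need not be rational, \citet{KPA} give a finite family of inequalities whose coefficients have a very large upper bound, and they ask how large that bound must be. None of these results identifies the nonredundant inequalities of our model.

Without rationality, the model is the local model of Bell experiments. \citet{Fine} shows that the inequalities of \citet{CHSH} (CHSH) characterize it when each party makes two binary decisions. \citet{Pironio} shows that this remains true when only one party is so restricted. Both treat the joint distribution of that party's two decisions as the unknown, and we follow them in this. When each agent has four alternatives, our problem splits into 36 copies of Fine's. For larger sets, the rationality of the second agent gives rise to facets that have no counterpart in Pironio's theorem.

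Our lower bound borrows the idea that coupled flows can encode arithmetic, which is due to \citet{Itai}; see also \citet{DO}. Large coefficients for some $0/1$ polytopes follow from the work of \citet{AV}. Our result is that they occur in this particular model, and that they first occur at five alternatives.

\section{Model}

Agent 1 chooses from a finite set $X$ and agent 2 from a finite set $Y$. We write $n=|Y|$ and assume $n\ge3$. We omit braces around singletons.

\begin{definition}
A \emph{dataset} $\rho$ assigns a probability distribution $\rho(D,\cdot\,;E,\cdot)$ on $D\times E$ to each pair of nonempty sets $D\subseteq X$ and $E\subseteq Y$, and satisfies \emph{marginality}: the sum $\sum_{x\in D}\rho(D,x;E,y)$ does not depend on $D$, and the sum $\sum_{y\in E}\rho(D,x;E,y)$ does not depend on $E$.
\end{definition}

Marginality is necessary for the model, so we include it in the definition.

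\subsection{Examples}

\noindent\textbf{Example 1 (Panel Data):} A household chooses one of four insurance plans in one year and one of $n$ plans in a later year, and the available plans vary exogenously. The model allows tastes to change in any way between the two dates.

\medskip
\noindent\textbf{Example 2 (Peers):} Two roommates each choose an elective from a list. The model allows their tastes to be correlated, but neither roommate reacts to the other's list or choice.

\subsection{Random-Utility Rationalization}

A \emph{ranking} is a strict linear order.

\begin{definition}
A dataset $\rho$ is \emph{random-utility (RU) rationalizable} if there is a distribution $\mu$ over pairs $(\succ,\succ')$ of rankings of $X$ and $Y$ such that, for all $x\in D$ and $y\in E$,
\[
\rho(D,x;E,y)=\mu(x\text{ is $\succ$-best in }D\text{ and }y\text{ is $\succ'$-best in }E).
\]
The \emph{BM polynomials} of $\rho$ are
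\[
K(D,x;E,y)=\sum_{D'\supseteq D}\ \sum_{E'\supseteq E}(-1)^{|D'\setminus D|+|E'\setminus E|}\rho(D',x;E',y).
\]
\end{definition}

By M\"obius inversion, $\rho(D,x;E,y)$ is the sum of $K(D',x;E',y)$ over $D'\supseteq D$ and $E'\supseteq E$. Hence $K$ and $\rho$ determine each other.

The \emph{network} of $Y$ has the subsets of $Y$ as nodes. For each $y\in E$ it has an arc from $E\setminus y$ to $E$, which we denote by $(E,y)$. Nodes other than $\emptyset$ and $Y$ are \emph{interior}. Unless we say otherwise, a \emph{path} is a directed path from $\emptyset$ to $Y$. A ranking corresponds to the path that adds the alternatives from worst to best. The network of $X$ is defined in the same way.

\begin{remark}
If $\mu$ rationalizes $\rho$, then $K(e;e')$ is the probability that the path of agent 1 uses the arc $e$ and the path of agent 2 uses the arc $e'$.
\end{remark}

For a collection $\C$ of nodes, $\In(\C)$ and $\Out(\C)$ are the sets of arcs that enter and leave $\C$. Together they form the \emph{boundary} of $\C$. For a vector $h$ indexed by arcs and a set $S$ of arcs, we write $h(S)=\sum_{e\in S}h(e)$.

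\section{Main Results}

Let $|X|=4$. For each two-element set $B\subset X$, fix labels $B=\{b_+,b_-\}$ and $X\setminus B=\{a_+,a_-\}$. Four rankings have $B$ at the bottom. For signs $s$ and $t$, we write $\succ_{st}$ for the ranking $a_s\succ a_{-s}\succ b_t\succ b_{-t}$. For each arc $e$ of the network of $Y$, define
\begin{equation}\label{eq:PQ}
P_s(e)=K(X\setminus a_s,a_{-s};e),\qquad Q_t(e)=K(B,b_t;e).
\end{equation}
Thus $P_s$ records agent 1's order of her top two alternatives, and $Q_t$ records her order of the bottom two. We suppress the dependence on $B$.

\begin{definition}
A \emph{test} is a quadruple $Z=(Z_{++},Z_{--},Z_{+-},Z_{-+})$ of disjoint, possibly empty, sets of arcs of the network of $Y$ such that
\[
Z_{++}\cup Z_{--}=\In(\C)\quad\text{and}\quad Z_{+-}\cup Z_{-+}=\Out(\C)
\]
for some collection $\C\subseteq2^Y$ that contains both or neither of $\emptyset$ and $Y$.
\end{definition}

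A set $S$ of arcs \emph{blocks} an arc or an interior node if every path through that arc or node uses an arc of $S$. In particular, $S$ blocks its own arcs.

\begin{definition}
A test $Z$ is \emph{essential} if it has the following properties.
\begin{itemize}
\item[(E1)] No interior node has all of its entering arcs in a single set $Z_{st}$.
\item[(E2)] No arc is blocked by two of the four sets.
\item[(E3)] If we delete every arc and interior node blocked by one of the four sets, merge $\emptyset$ with $Y$, and ignore directions, then exactly two connected components remain.
\end{itemize}
\end{definition}

Our first main result is as follows.

\begin{theorem}\label{thm:four}
Let $|X|=4$.

(a) A dataset is RU-rationalizable if and only if
\begin{itemize}
\item[(i)] $K(D,x;E,y)\ge0$ whenever $1<|D|<4$ and $1<|E|<n$; and
\item[(ii)] for every two-element set $B\subset X$ and every essential test $Z$,
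\begin{equation}\label{eq:delta}
\delta(Z):=P_+(Z_{+-})+Q_+(Z_{-+})+Q_-(Z_{--})-P_+(Z_{--})\ \ge\ 0 .
\end{equation}
\end{itemize}

(b) These inequalities define the facets of the polytope of RU-rationalizable datasets, each facet once. For each of them, some dataset violates it and satisfies all the others.
\end{theorem}

Both conditions involve only observed quantities, and every BM polynomial enters (\ref{eq:delta}) with coefficient $0$ or $\pm1$. The inequalities need not be checked one at a time. The proof shows that six feasibility problems for flows on $2^n$ nodes decide all of them.

\begin{remark}\label{rem:meaning}
Condition (ii) has a simple meaning. Suppose that $\mu$ rationalizes $\rho$. Give a pair of rankings the score $0$ if agent 1 does not have $B$ at the bottom. If she has the ranking $\succ_{st}$, let the score be the number of arcs of $Z_{st}$ on the path of agent 2. Then $\delta(Z)$ is the expected score; see (\ref{eq:identity}) below.
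\end{remark}

\begin{remark}\label{rem:simple}
If every interior node has an entering arc and a leaving arc outside $S$, then $S$ blocks no node, and no arc other than its own. Indeed, we can extend any node, or any arc outside $S$, in both directions while avoiding $S$. If this holds for all four sets of a test, then (E1) and (E2) hold, and (E3) says that the two sides of the boundary are nonempty and connected after the merger.
\end{remark}

Our second main result shows that one more alternative changes the problem. For $n\ge8$, let
\[
k=\lfloor n/2\rfloor-2,\qquad N=\Big\lfloor\tfrac13\Big(\tbinom{2k+1}{k}-1\Big)\Big\rfloor .
\]
The number $N$ is of order $2^n/\sqrt n$.

\begin{theorem}\label{thm:five}
Let $|X|\ge5$ and $n\ge8$. Consider any system of inequalities
\[
\sum_{e,e'}c(e,e')K(e;e')\ge c_0
\]
with integer coefficients $c(e,e')$, such that a dataset satisfies the system if and only if it is RU-rationalizable. Then some coefficient has absolute value at least $2^N/(32|X|n)$.
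\end{theorem}

The system may be infinite and may be redundant. If it is written in terms of $\rho$ instead of $K$, the bound falls by a factor of at most $2^{|X|+n}$. The bound is also close to the best possible. For fixed $X$, the polytope has $0/1$ vertices in dimension $O(n2^n)$, so by Cramer's rule coefficients of size $2^{O(n^22^n)}$ suffice.

\subsection{Implication for Bell-type tests}

Call a set of rankings \emph{observable} if its indicator is a linear function of the choices that a ranking makes. Take observable sets $\A_1,\A_2\subseteq\A$ of rankings of $X$ and $\B_1,\B_2\subseteq\B$ of rankings of $Y$, with $\A$ and $\B$ also observable. The associated \emph{CHSH inequality}, in the form of \citet{CH}, is
\begin{equation}\label{eq:chsh}
\mu(\A_1\times\B_1)+\mu(\A_2\times(\B\setminus\B_1))+\mu((\A\setminus\A_2)\times\B_2)-\mu(\A_1\times\B_2)\ge0 .
\end{equation}
Each term is a linear function of the data, so the inequality can be evaluated on any dataset. For a single pair of rankings, the left side equals $0$ or $1$.\footnote{It is $0$ outside $\A\times\B$. Inside, it is the indicator of $\B\setminus\B_2$, $\B_1$, $\B\setminus\B_1$, or $\B_2$, according as agent 1's ranking is in both of $\A_1$ and $\A_2$, in $\A_1$ only, in $\A_2$ only, or in neither.}

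\begin{proposition}\label{prop:bell}
Let $|X|=4$. The nonnegativity of the BM polynomials and the CHSH inequalities together characterize RU-rationalizability if and only if $n\le5$.
\end{proposition}

Thus, from six alternatives on, a dataset can pass all of these tests and still be inconsistent with the model. The proof relies on statement (b) of Theorem \ref{thm:four}.

\subsection{Larger sets and more agents}

The cut inequalities remain sufficient for larger $X$ if agent 1's marginal data are nearly identified. Suppose that $K\ge0$, and let $H$ be the set of arcs $e$ of the network of $X$ whose marginal BM polynomial $\sum_yK(e;Y,y)$ is positive. Let $\alpha(D)$ count the directed paths in $H$ from $\emptyset$ to $D$, and let $\beta(D)$ count those from $D$ to $X$. We say that the marginal is \emph{two-by-two} if every node has $\min\{\alpha(D),\beta(D)\}\le1$ or $\alpha(D)=\beta(D)=2$.

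In that case, the nodes with $\alpha=\beta=2$ form disjoint directed segments of $H$, which we call \emph{junctions}. Each junction has two entering arcs and two leaving arcs in $H$, as we verify in the appendix. Define $Q_\pm=K(e;\cdot)$ from the two entering arcs $e$, and $P_\pm$ from the two leaving arcs.

\begin{proposition}\label{prop:junction}
Let $X$ be arbitrary. A dataset with $K\ge0$ and a two-by-two marginal is RU-rationalizable if and only if (\ref{eq:delta}) holds for every junction and every essential test.
\end{proposition}

If a node has $\alpha,\beta\ge2$, then exchanging the continuations of two paths at that node gives a second rationalization of the marginal \citep[see][]{Turansick}. A uniquely rationalized marginal is therefore two-by-two and has no junction. This is the case treated by \citet{CMT}.

Next, replace agent 1 by $T$ agents with sets $X_1,\dots,X_T$ of sizes $m_1\ge\dots\ge m_T\ge2$. Datasets, marginality, rationalizability, and $K$ are defined as before, with one argument for each of the $T+1$ agents.

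\begin{theorem}\label{thm:many}
(a) If $m_1\le3$, a dataset is RU-rationalizable if and only if $K\ge0$.

(b) Suppose that $m_1=4$ and that $m_i\le3$ for $i\ge2$. A dataset is RU-rationalizable if and only if the array $K(\cdot\,;e_2;\dots;e_T;\cdot)$ satisfies (i) and (ii) of Theorem \ref{thm:four} for all arcs $e_i=(D_i,x_i)$ with $|D_i|=2$. These inequalities define the facets, each once.

(c) In every other case, the conclusion of Theorem \ref{thm:five} holds for $n\ge8$, with $m_1\cdots m_T$ in place of $|X|$.
\end{theorem}

Statement (a) is due to \citet{Li}. Together, the three statements show that a characterization with coefficients bounded independently of $n$ exists exactly in cases (a) and (b).

\subsection{Intuition of the proof}

We describe the main steps here and give the proofs in the appendix.

\subsubsection{Network flow with four alternatives}

A \emph{flow} is a real vector on the arcs, of any sign, whose inflow equals its outflow at every interior node. Its \emph{value} $\val(h)$ is its inflow at the top node. Marginality implies that $P_+,P_-,Q_+,Q_-$ are flows and that $P_++P_-=Q_++Q_-$. Think of $f_{st}$ as the flow generated by agent 2 in those pairs in which agent 1 has the ranking $\succ_{st}$.

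\begin{lemma}\label{lem:reduce}
Let $|X|=4$. A dataset is RU-rationalizable if and only if, for each $B$, there are nonnegative flows $f_{st}$ such that
\begin{equation}\label{eq:square}
f_{s+}+f_{s-}=P_s\quad\text{and}\quad f_{+t}+f_{-t}=Q_t\qquad\text{for all }s,t.
\end{equation}
\end{lemma}

These equations leave only one flow undetermined. If $f=f_{++}$, then
\[
f_{+-}=P_+-f,\qquad f_{-+}=Q_+-f,\qquad f_{--}=Q_--P_++f .
\]
All four are nonnegative exactly when $l\le f\le u$ on every arc, where
\begin{equation}\label{eq:lu}
l=\max\{0,P_+-Q_-\},\qquad u=\min\{P_+,Q_+\}.
\end{equation}
We have arrived at an unobservable flow with observable bounds, which is the kind of problem that \citet{KSS} solve. Such a flow exists if $l\le u$ and no collection of nodes is forced to receive more than it can send out. A test records a collection, together with a choice of one term in (\ref{eq:lu}) for each boundary arc.

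\begin{proposition}\label{prop:cut}
Let $P_\pm$ and $Q_\pm$ be flows with $P_++P_-=Q_++Q_-$. Then (\ref{eq:square}) has a solution in nonnegative flows if and only if $P_\pm,Q_\pm\ge0$ and $\delta(Z)\ge0$ for every test $Z$.
\end{proposition}

Not all tests are needed, because the bounds are themselves built from flows. A dimension count shows that (E2) and (E3) select the tests that define new facets. Condition (E1) then selects one test for each such facet.

\begin{proposition}\label{prop:essential}
Proposition \ref{prop:cut} remains true if only essential tests are used.
\end{proposition}

\subsubsection{Network flow with five alternatives}

With five alternatives, agent 1's order of her top two can be correlated with which of the other three comes next. This leads to three unknown flows $g_1,g_2,g_3$, each with its own capacities and with a prescribed sum. By closing each arc to one of the three, we can build a device that doubles whatever enters it. The network of $Y$ has room for $N$ such devices in series. The result is a dataset with small denominators that is not rationalizable, but that becomes rationalizable after a change of size $2^{-N}$. Only an inequality with very large coefficients can reject the first dataset and accept the second.

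\section{Bounds for Unobservable Ranking Probabilities}

With four alternatives, an agent's own choices do not identify the distribution of her rankings. They confine the probability of $\succ_{++}$ only to the Fr\'echet interval
\[
\big[\max\{0,\val(P_+)-\val(Q_-)\},\ \min\{\val(P_+),\val(Q_+)\}\big].
\]
The choices of the second agent can narrow this interval, and the same flow problem gives the sharp bounds. By relabeling, the result applies to every ranking of $X$.

\begin{proposition}\label{prop:bounds}
Let $|X|=4$ and let $\rho$ be RU-rationalizable. As $\mu$ ranges over the rationalizations of $\rho$, the probability that agent 1 has the ranking $\succ_{++}$ ranges over the interval from
\[
\max_{\C:\ \emptyset\notin\C,\ Y\in\C}\big[l(\In\C)-u(\Out\C)\big]
\quad\text{to}\quad
\min_{\C:\ \emptyset\in\C,\ Y\notin\C}\big[u(\Out\C)-l(\In\C)\big].
\]
\end{proposition}

\begin{remark}
Replace the lower left block of Table \ref{tab:pr} by a copy of the other blocks. The dataset becomes rationalizable, and agent 1's own choices bound the probability of $a\succ b\succ c\succ d$ by $[0,1/2]$. The collection $\C=\{E:|E|\ge2\}$ gives the lower bound $1/2$, so the joint data identify this probability.
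\end{remark}

\section{Concluding Remark}

We have determined when random utility for joint choices has a characterization with bounded coefficients, as the set of one agent grows and the other sets stay fixed. In the one case beyond the reach of the BM polynomials in which it does, we have listed the facets. We have not listed the facets when both agents have five or more alternatives. Theorem \ref{thm:five} shows that any such list must have doubly exponential coefficients. It does not rule out tests that use auxiliary variables, and in that range these appear to be the practical choice.

\appendix
\section*{Appendix}

\section{Proof of Statement (a) of Theorem \ref{thm:four}}

Statement (a) follows from Lemma \ref{lem:reduce} and Proposition \ref{prop:essential}, together with the following observation. By conservation, a flow on an arc $(E,y)$ with $|E|=1$ or $|E|=n$ equals a sum of its values on arcs with $1<|E|<n$. So (i) is equivalent to $P_\pm,Q_\pm\ge0$ for all $B$.

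\subsection{Preliminaries}\label{app:prelim}

Let $W_X$ and $W_Y$ be the spaces of flows. The \emph{path flow} $\chi^\succ$ is the indicator of the path of $\succ$. Since the network is acyclic, every nonnegative flow is a nonnegative combination of path flows. We use the following consequence repeatedly.
\begin{itemize}
\item[(F)] If a set $H$ of arcs is a union of paths, then the flows supported on $H$ are spanned by the path flows in $H$.
\end{itemize}
To see this, add a large multiple of the sum of those path flows to make the given flow nonnegative.

For a vector $h$ on the arcs, let $p(D,x)=\sum_{D'\supseteq D}h(D',x)$. The collection of supersets of $D$ has no leaving arcs, and its entering arcs are the $(D',x)$ with $x\in D\subseteq D'$. Hence
\[
\sum_{x\in D}p(D,x)=\sum_{D'\supseteq D}\big[h(\In\{D'\})-h(\Out\{D'\})\big].
\]
By downward induction on $D$, the left side is the same for all nonempty $D$ if and only if $h$ is a flow, in which case it equals $\val(h)$. Now apply this to each argument of $\rho$. A real array $\rho$ satisfies marginality and sums to one on each pair of choice sets if and only if $K\in W_X\otimes W_Y$ and $K$ has \emph{mass} $(\val\otimes\val)(K)=1$. In particular, every nonnegative $K\in W_X\otimes W_Y$ of mass one comes from a dataset.

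The sum $\sum_{D'\supseteq D}\chi^\succ(D',x)$ is the indicator that $x$ is best in $D$. Thus a single pair of rankings has $K=\chi^\succ\otimes\chi^{\succ'}$. Let $\K$ be the cone generated by these vectors; by (F), it spans $W_X\otimes W_Y$. A dataset is RU-rationalizable if and only if $K\in\K$, that is,
\begin{equation}\label{eq:cone}
K=\sum_\succ\chi^\succ\otimes f_\succ\quad\text{for some nonnegative flows }f_\succ\in W_Y.
\end{equation}
The probability that agent 1 has the ranking $\succ$ is then $\val(f_\succ)$. Everything in this subsection holds, with the same proofs, for any number of agents.

\subsection{Proof of Lemma \ref{lem:reduce}}

Let $V$ be the space of quadruples of flows $(P_\pm,Q_\pm)$ with $P_++P_-=Q_++Q_-$. Let $\mathcal S\subset V$ be the cone of those for which (\ref{eq:square}) has a solution in nonnegative flows. Since (\ref{eq:square}) can always be solved in signed flows, $\mathcal S$ spans $V$.

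When $|X|=4$, a flow in $W_X$ is determined by its values on the arcs $(D,x)$ with $|D|\in\{2,3\}$. Each of these arcs is incident to exactly one two-element node $B$, and the four arcs at $B$ are those in (\ref{eq:PQ}). Therefore (\ref{eq:PQ}) defines an injective linear map from $W_X\otimes W_Y$ to the direct sum of six copies of $V$. The map sends $\chi^{\succ_{st}}\otimes f$ to the element of the copy indexed by $B$ that has $P_s=Q_t=f$ and $P_{-s}=Q_{-t}=0$. By (\ref{eq:cone}), it sends $\K$ onto the direct sum of six copies of $\mathcal S$. This proves the lemma, and also shows that the map is an isomorphism. \qed

\subsection{Proof of Proposition \ref{prop:cut}}

We use the circulation theorem of \citet{Hoffman}. In a finite directed graph with real bounds $l\le u$, there is a vector $f$ with $l\le f\le u$ and with equal inflow and outflow at every node if and only if $l(\In\C)\le u(\Out\C)$ for every collection $\C$ of nodes.

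Let $G$ be the network of $Y$ with $\emptyset$ and $Y$ merged. Flows are exactly the circulations of $G$. For the bounds (\ref{eq:lu}), the inequality $l\le u$ is equivalent to $P_\pm,Q_\pm\ge0$. Moreover,
\[
\delta(Z)=P_+(Z_{+-})+Q_+(Z_{-+})-(P_+-Q_-)(Z_{--}),
\]
so $u(\Out\C)-l(\In\C)$ is the minimum of $\delta(Z)$ over the tests $Z$ associated with $\C$. Hoffman's theorem now gives the proposition. \qed

\medskip
For later use, substitute any signed solution of (\ref{eq:square}) into $\delta(Z)$. The terms in $f_{++}$ add up to $f_{++}(\Out\C)-f_{++}(Z_{--})$, which equals $f_{++}(Z_{++})$ by conservation. Hence
\begin{equation}\label{eq:identity}
\delta(Z)=\sum_{s,t}f_{st}(Z_{st}).
\end{equation}

\subsection{Proof of Proposition \ref{prop:essential}}

The map from $(f_{st})$ to $(P_\pm,Q_\pm)$ has kernel $\{f_{++}=f_{--}=-f_{+-}=-f_{-+}\}$. A linear functional on $V$ is therefore the same thing as a quadruple $\phi=(\phi_\tau)$ of linear functionals on $W_Y$, indexed by $\tau\in\{++,--,+-,-+\}$, such that
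\begin{equation}\label{eq:relation}
\phi_{++}+\phi_{--}=\phi_{+-}+\phi_{-+}.
\end{equation}
It is nonnegative on $\mathcal S$ if and only if each $\phi_\tau$ is nonnegative on all path flows. Let $\Phi$ be the cone of such quadruples. It is polyhedral and pointed.

By (\ref{eq:identity}), a test $Z$ gives the element $\phi^Z\in\Phi$ with $\phi^Z_\tau(h)=h(Z_\tau)$. We call $P_s(e)$ and $Q_t(e)$ \emph{BM functionals}. They are the quadruples with $h\mapsto h(e)$ in one component on each side of (\ref{eq:relation}), and zero in the other two.

\begin{lemma}\label{lem:extreme}
A test $Z$ satisfies (E2) and (E3) if and only if $\phi^Z$ spans an extreme ray of $\Phi$ and is not a multiple of a BM functional.
\end{lemma}

\begin{proof}
Let $\bar Z_\tau$ be the set of arcs, and $I_\tau$ the set of interior nodes, blocked by $Z_\tau$. Let $L$ be the space of quadruples $\psi$ that satisfy (\ref{eq:relation}) and such that each $\psi_\tau$ vanishes on all paths avoiding $Z_\tau$. These equations are the constraints of $\Phi$ that are tight at $\phi^Z$. So $\phi^Z$ spans an extreme ray if and only if $\dim L=1$. By (F), the paths avoiding $Z_\tau$ span the flows that vanish on $\bar Z_\tau$. Thus the condition on $\psi_\tau$ says that $\psi_\tau(h)=w_\tau\cdot h$ for some vector $w_\tau$ supported on $\bar Z_\tau$.

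\medskip\noindent\textbf{Step 1:} If (E2) fails and $\dim L=1$, then $\phi^Z$ is a multiple of a BM functional.

Let $e\in\bar Z_\tau\cap\bar Z_{\tau'}$ with $\tau\ne\tau'$. Put $\psi_\tau(h)=h(e)$ and $\psi_{\tau'}(h)=\pm h(e)$, with the other components zero and the sign chosen to satisfy (\ref{eq:relation}). Then $\psi$ spans $L$, so the nonzero vector $\phi^Z$ is a multiple of $\psi$. Because $\phi^Z\in\Phi$, the sign is $+$, and $\psi$ is a BM functional.

Conversely, if $\phi^Z$ is a nonzero multiple of a BM functional with arc $e$, then two of the four sets block $e$, and (E2) fails.

\medskip\noindent\textbf{Step 2:} If (E2) holds, then $\dim L+1$ is the number of components in (E3).

A vector $w$ is orthogonal to all flows if and only if $w(E,y)=\pi(E)-\pi(E\setminus y)$ for a function $\pi$ on the nodes with $\pi(\emptyset)=\pi(Y)=0$, and then $\pi$ is unique. For a set $S$ of arcs, let $\gamma(S)$ be the number of connected components of $G$ after $S$ is deleted. The vector $w$ is supported on $S$ exactly when $\pi$ is constant on these components. So the vectors that are supported on $S$ and orthogonal to all flows form a space of dimension $\gamma(S)-1$.

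Let $\bar Z=\bigcup_\tau\bar Z_\tau$. By (E2), the map
\[
(w_\tau)\mapsto w_{++}+w_{--}-w_{+-}-w_{-+}
\]
is a bijection from the quadruples with $w_\tau$ supported on $\bar Z_\tau$ to the vectors supported on $\bar Z$. Hence the quadruples $(w_\tau)$ that represent elements of $L$ form a space of dimension $\gamma(\bar Z)-1$. Those that represent zero form a subspace of dimension $\sum_\tau(\gamma(\bar Z_\tau)-1)$.

After $\bar Z_\tau$ is deleted, what remains is the merged node with the paths avoiding $Z_\tau$, which is connected, together with the isolated nodes $I_\tau$. So $\gamma(\bar Z_\tau)-1=|I_\tau|$, and
\[
\dim L=\gamma(\bar Z)-1-\sum_\tau|I_\tau|.
\]
Every arc at a blocked node is blocked by the same set. The sets $I_\tau$ are therefore disjoint by (E2), and their nodes are isolated once $\bar Z$ is deleted. Thus $\gamma(\bar Z)-\sum_\tau|I_\tau|$ is the number of components in (E3).

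The two steps prove the lemma.
\end{proof}

By Proposition \ref{prop:cut} and Farkas' lemma, $\Phi$ is generated by the BM functionals and the vectors $\phi^Z$. Since $\Phi$ is also generated by its extreme rays, it remains to show that an extreme ray containing no BM functional contains $\phi^Z$ for an essential test $Z$.

Fix such a ray. It is spanned by some $\phi^Z$, and by Lemma \ref{lem:extreme} every test that spans it satisfies (E2) and (E3). Let $h_0$ be the sum of all path flows, which is strictly positive. Among the tests that span the ray, choose $Z$ to maximize
\begin{equation}\label{eq:potential}
\sum_\tau\ \sum_{(E,y)\in Z_\tau}|E|\,h_0(E,y),
\end{equation}
and let $\C$ be its collection.

Suppose that (E1) fails, so that all arcs entering some interior node $E$ lie in $Z_\tau$. The arcs leaving $E$ are blocked by $Z_\tau$, so by (E2) they lie in none of the other three sets. They do not lie in $Z_\tau$ either, because an arc entering $E$ and an arc leaving $E$ cannot cross the boundary in the same direction. Hence no arc leaving $E$ is on the boundary.

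Now move $E$ to the other side of the boundary. This takes its entering arcs off the boundary and puts its leaving arcs on it, crossing in the same direction. Replacing the former by the latter in $Z_\tau$ therefore gives a test. By conservation at $E$, the new test has the same functional and a larger value of (\ref{eq:potential}). This contradiction shows that $Z$ is essential. \qed

\section{Proof of Statement (b) of Theorem \ref{thm:four}}\label{app:b}

The cone $\K$ is a direct sum of six copies of $\mathcal S$. Its facets therefore correspond to pairs consisting of a set $B$ and an extreme ray of $\Phi$. By statement (a), every facet appears in the list. We show that, for a fixed $B$, the listed functionals span distinct extreme rays.

\medskip\noindent\textbf{Step 1:} The functionals in (i).

Let $e=(E,y)$ with $1<|E|<n$. At least two arcs enter $E$ and at least two arcs leave $E\setminus y$. By Remark \ref{rem:simple}, $e$ blocks no other arc. By (F), the paths avoiding $e$ then span $\{h\in W_Y:h(e)=0\}$.

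Suppose that a BM functional with arc $e$ equals $\psi+\psi'$ with $\psi,\psi'\in\Phi$. Then $\psi$ is zero in the two components in which the BM functional is zero. By (\ref{eq:relation}), its other two components are equal. They vanish on the paths avoiding $e$, so they are multiples of $h\mapsto h(e)$. Hence the BM functional spans an extreme ray. The ray determines the two nonzero components, and it determines $e$ as the only arc not used by any path on which those components vanish. So these rays are distinct.

\medskip\noindent\textbf{Step 2:} The functionals in (ii).

By Lemma \ref{lem:extreme}, an essential test spans an extreme ray that differs from those in Step 1. Suppose that $Z$ and $Z'$ are essential and that $\phi^Z=\lambda\phi^{Z'}$ with $\lambda>0$. Fix $\tau$ and let $w=\mathbf 1_{Z_\tau}-\lambda\mathbf 1_{Z'_\tau}$. This vector is orthogonal to all flows, so $w(E,y)=\pi(E)-\pi(E\setminus y)$ for some $\pi$ with $\pi(\emptyset)=\pi(Y)=0$.

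By (E1), we can walk backward from any interior node $E$ to $\emptyset$ without using an arc of $Z_\tau$. Along this walk $w\le0$, so $\pi(E)\le0$. The same argument with $Z'_\tau$ gives $\pi(E)\ge0$. Hence $w=0$, and $Z_\tau=Z'_\tau$.

\medskip\noindent\textbf{Step 3:} A dataset that violates exactly one inequality.

Fix a listed inequality, and take a dataset $\rho^0$ in the relative interior of its facet. All other listed inequalities are strict at $\rho^0$. Since $\rho^0$ is rationalizable, $\rho^0(D,x;E,y)\ge K(X,x;Y,y)$. By conservation, the right side is a sum of $3(n-1)$ distinct polynomials from (i), at most one of which vanishes. So $\rho^0$ is strictly positive. Move $\rho^0$ slightly across the facet, within the affine hull of the polytope. The result is a dataset that violates only the chosen inequality. \qed

\section{Proof of Theorems \ref{thm:five} and \ref{thm:many}}

\subsection{Proof of statements (a) and (b) of Theorem \ref{thm:many}}

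Suppose that $|X_i|\in\{2,3\}$. Each path uses exactly one arc $(D,x)$ with $|D|=2$, and each such arc lies on exactly one path. So the path flows form a basis of $W_{X_i}$, and the coordinates of a flow in this basis are its values on those arcs. The cone $\K$ is therefore a direct sum of copies of the cone for the remaining agents, one for each choice of such arcs.

In case (a), the remaining cone consists of the nonnegative flows in $W_Y$. In case (b), it is the cone of Theorem \ref{thm:four}, whose facets we determined without using the normalization of the mass. The facets of a direct sum are those of its summands, so both statements follow. \qed

\subsection{Proof of statement (c) of Theorem \ref{thm:many} and of Theorem \ref{thm:five}}

Theorem \ref{thm:five} is the case $T=1$. We have either $m_1\ge5$ or $m_1=m_2=4$. Let $\theta$ denote a profile of rankings of the first $T$ agents, and let $\chi^\theta$ be the tensor product of their path flows.

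\subsubsection{Reduction to three flows}

\begin{lemma}\label{lem:prism}
There are functions $J(\theta)\in\{0,1,2,3\}$ and $S(\theta)\in\{-1,0,1\}$, and vectors $\kappa_1,\kappa_2,\kappa_3,\eta$ with entries in $\frac14\mathbb Z$, with the following properties.
\begin{itemize}
\item[(a)] The function $S$ and the indicators of $J=1$, $J=2$, and $J=3$ are linear functions of $\chi^\theta$.
\item[(b)] For $j\in\{1,2,3\}$ and $\sigma=\pm1$, the vector $\kappa_j+\sigma\eta$ is an average of vectors $\chi^\theta$ with $J(\theta)=j$ and $S(\theta)=\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Agents not mentioned below receive a fixed ranking in (b). In (a) they contribute the linear functional $\val$, which equals one on every path flow.

\emph{Case 1: $m_1\ge5$.} Fix distinct $a,b,c_1,c_2,c_3\in X_1$. For agent 1's ranking $\succ$, let
\[
S=\chi^\succ(X_1\setminus a,b)-\chi^\succ(X_1\setminus b,a).
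\]
Let $J=j$ if $\chi^\succ(X_1\setminus\{a,b\},c_j)=1$, and let $J=0$ if there is no such $j$. For each $j$, fix an order of $X_1\setminus\{a,b\}$ with $c_j$ on top, and place $a\succ b$ or $b\succ a$ above it. Let $\kappa_j$ be the average of the two path flows, and let $\eta$ be half of the first minus half of the second. The two paths agree up to the node $X_1\setminus\{a,b\}$, so $\eta$ does not depend on $j$.

\emph{Case 2: $m_1=m_2=4$.} Fix a bottom pair for each of the first two agents. If their rankings are $\succ_{st}$ and $\succ_{s't'}$ with these bottom pairs, let $S=ss'$, and let $J=1,2,3$ when $(t,t')=(+,+),(+,-),(-,+)$, respectively. Set all remaining values of $S$ and $J$ to zero. The functions in (a) are products of one linear function for each agent, so (a) holds.

We can write $\chi^{\succ_{st}}=\xi_t+s\zeta$, where $\xi_t$ and $\zeta$ have entries in $\frac12\mathbb Z$ and $\zeta$ does not depend on $t$. Define $\xi'_{t'}$ and $\zeta'$ likewise for the second agent. Put $\eta=\zeta\otimes\zeta'$ and $\kappa_j=\xi_t\otimes\xi'_{t'}$, where $(t,t')$ corresponds to $j$. Then
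\[
\kappa_j+\sigma\eta=\frac12\sum_{s=\pm1}(\xi_t+s\zeta)\otimes(\xi'_{t'}+\sigma s\zeta'),
\]
which proves (b).
\end{proof}

\begin{lemma}\label{lem:three}
Let $R_1,R_2,R_3\in W_Y$ be nonnegative, let $A\in W_Y$, and put
\begin{equation}\label{eq:K}
K=\sum_{j=1}^3\kappa_j\otimes R_j+\eta\otimes A.
\end{equation}
Then $K\in\K$ if and only if there are flows $g_1,g_2,g_3$ with
\begin{equation}\label{eq:three}
|g_j|\le R_j\ \text{ for all }j,\qquad g_1+g_2+g_3=A .
\end{equation}
Moreover, $K\ge0$ if $|A|\le R_1+R_2+R_3$.
\end{lemma}

\begin{proof}
If vectors $g_j$ satisfy (\ref{eq:three}), then
\[
K=\sum_{j}\sum_{\sigma=\pm1}(\kappa_j+\sigma\eta)\otimes\tfrac12(R_j+\sigma g_j).
\]
This shows that $K\in\K$ when the $g_j$ are flows. It also gives the last claim, since under its hypothesis (\ref{eq:three}) can be solved arc by arc.

Conversely, let $K=\sum_\theta\chi^\theta\otimes f_\theta$ with nonnegative flows $f_\theta$. Apply the linear functions of Lemma \ref{lem:prism}(a), and the mass, to the first factor of both expressions for $K$. By Lemma \ref{lem:prism}(b), we obtain
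\[
\sum_{\theta:J(\theta)=j}f_\theta=R_j,\qquad\sum_\theta S(\theta)f_\theta=A,\qquad\sum_\theta f_\theta=R_1+R_2+R_3 .
\]
Hence $f_\theta=0$ when $J(\theta)=0$, and the flows $g_j=\sum_{\theta:J(\theta)=j}S(\theta)f_\theta$ satisfy (\ref{eq:three}).
\end{proof}

\subsubsection{A chain of doubling devices}

We first work in an auxiliary directed graph $\Gamma$ with nodes $p_i,q_i,o_i$ for $0\le i\le3N$. Each edge is \emph{open} to some of three commodities. An edge of \emph{color} $j$ is open to the two commodities other than $j$, and an edge without color is open to all three. Let
\[
v_1=(0,1,-1),\qquad v_2=(-1,0,1),\qquad v_3=(1,-1,0).
\]
These vectors sum to zero, and any two of them are linearly independent. For each $i\in\{0,3,\dots,3N-3\}$, the graph has the edges in Table \ref{tab:gadget}.

\begin{table}[h]
\[
\begin{array}{l|c|c}
\text{edges}&\text{color}&\text{vector}\\ \hline
p_i\to p_{i+1}&2&-xv_2\\
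p_i\to q_i,\quad q_i\to q_{i+1}&3&-xv_3\\
p_{i+1}\to o_{i+1}&3&xv_3\\
q_{i+1}\to o_{i+1}&2&xv_2\\
p_{i+1}\to p_{i+2},\quad q_{i+1}\to q_{i+2},\quad q_{i+2}\to p_{i+2}&1&xv_1\\
p_{i+2}\to p_{i+3}&1&2xv_1\\ \hline
o_{i+3}\to o_{i+2},\quad o_{i+2}\to o_{i+1}&\text{none}&2xv_1\\
o_{i+1}\to o_i&\text{none}&xv_1
\end{array}
\]
\caption{One doubling device. The last column applies when $xv_1$ enters $p_i$.}\label{tab:gadget}
\end{table}

The graph also has three \emph{final} edges. The edge $p_{3N}\to o_{3N}$ is open only to commodity 2. The edges $p_{3N}\to q_{3N}$ and $q_{3N}\to o_{3N}$ are open only to commodity 3. Let $A$ equal $1$ on the first final edge, $-1$ on the other two, and $0$ elsewhere. Then $A$ is a circulation.

A \emph{routing} is a triple of signed circulations with sum $A$, such that each commodity is zero on the edges not open to it. Finally, the \emph{starting edge} is an additional edge $o_0\to p_0$ of color 1, which is not part of $\Gamma$.

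\begin{lemma}\label{lem:gadget}
The graph $\Gamma$ has no routing. After the starting edge is added, there is a routing whose entries are at most $1$ in absolute value, and at most $2^{-N}$ in absolute value on the starting edge.
\end{lemma}

\begin{proof}
In a routing, an edge of color $j$ carries a multiple of $v_j$, because $A$ vanishes there. Suppose that $xv_1$ enters $p_i$. Since the $v_j$ are pairwise independent, conservation at $p_i,q_i,p_{i+1},q_{i+1},q_{i+2}$, and $p_{i+2}$ forces the vectors in the first six rows of Table \ref{tab:gadget}. In particular, $2xv_1$ enters $p_{i+3}$. No edge of $\Gamma$ enters $p_0$, so by induction zero enters $p_{3N}$. But the final edges force one unit of commodity 2 to leave $p_{3N}$, a contradiction.

For the second claim, send $2^{-N}v_1$ along the starting edge and use the table with $x=2^{i/3-N}$. On the final edges, use $(0,1,0)$ for the first and $(0,0,-1)$ for the other two. Conservation at every node follows from $v_1+v_2+v_3=0$.
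\end{proof}

\subsubsection{Embedding in the network of $Y$}

Choose $Y'\subset Y$ with $|Y'|=2k+1$, and three further alternatives $z_p,z_q,z_o$. By the theorem of \citet{Mutze}, the bipartite inclusion graph on the $k$-element and $(k+1)$-element subsets of $Y'$ has a Hamilton cycle. Since $3N+1\le\binom{2k+1}{k}$, there are distinct $k$-element sets $E_0,\dots,E_{3N}\subset Y'$ whose unions $E_i\cup E_{i+1}$ are distinct and have $k+1$ elements. Identify $p_i$, $q_i$, and $o_i$ with $E_i\cup z_p$, $E_i\cup z_q$, and $E_i\cup z_o$.

Every edge $E\to E'$, including the starting edge, now joins two sets of size $k+1$ whose union has size $k+2$. Different edges have different unions. Represent the edge by the two arcs from $E$ and from $E'$ to $E\cup E'$. Represent a number $r$ on the edge by $r$ on the first arc and $-r$ on the second. In this way, circulations of the auxiliary graph correspond exactly to the flows in $W_Y$ that are supported on these arcs. In particular, we may regard $A$ as an element of $W_Y$.

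Fix an order on $Y$. For each commodity $j$, each edge of $\Gamma$ open to $j$, and each of the two arcs of that edge, choose a path through the arc as follows. If the arc goes from $E$ to $F$, the path enters $E$ by adding the $j$th element of $E$, and it leaves $F$ by adding the $j$th element of $Y\setminus F$. This is possible because $|E|=k+1\ge3$ and $|Y\setminus F|\ge k+2$. Let $R_j$ be the sum of the path flows chosen for commodity $j$.

Call the arcs from size $k+1$ to size $k+2$ the \emph{middle layer}. On this layer, $R_j$ is the indicator of the arcs of the edges open to $j$. On each arc of the two adjacent layers, $A$ is zero and at most one $R_j$ is positive. Hence any solution of (\ref{eq:three}) vanishes on the adjacent layers, and its restriction to the middle layer is a routing of $\Gamma$. By Lemmas \ref{lem:three} and \ref{lem:gadget}, the vector $K$ in (\ref{eq:K}) is not in $\K$.

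On the other hand, $K\ge0$ because $|A|\le R_1+R_2+R_3$. The mass $M$ of $K$ is the number of chosen paths, a positive integer. So $K/M$ comes from a dataset that is not RU-rationalizable. Also, $4K$ is an integer vector.

Choose a path through each of the two arcs of the starting edge, and let $h$ be the sum of the two path flows. Put $\Delta=(\kappa_2+\kappa_3)\otimes h$, which belongs to $\K$ and has mass $4$. Adding $2^{-N}\Delta$ to $K$ adds $2^{-N}h$ to $R_2$ and $R_3$. By Lemmas \ref{lem:three} and \ref{lem:gadget}, $K+2^{-N}\Delta\in\K$.

\subsubsection{Conclusion of the proof}

Some inequality of the system, with coefficient vector $c$, is violated by $K/M$. Raise its constant $c_0$ to the minimum of the left side over single profiles of rankings. The inequality is still valid and still violated, and $c_0$ is now an integer. Therefore
\[
c\cdot K-c_0M\le-\tfrac14,\qquad c\cdot(K+2^{-N}\Delta)\ge c_0(M+4\cdot2^{-N}).
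\]
It follows that $c\cdot\Delta-4c_0\ge2^N/4$.

The BM vector of a single profile has $\Pi=m_1\cdots m_Tn$ entries equal to one, and all others zero. Hence $|c_0|\le\Pi\|c\|_\infty$ and $|c\cdot\Delta|\le4\Pi\|c\|_\infty$. We conclude that $\|c\|_\infty\ge2^N/(32\Pi)$. \qed

\section{Proof of Propositions}

\subsection{Proof of Proposition \ref{prop:bell}}

\noindent\textbf{Case 1:} $n\le5$. We show that each inequality in (ii) is a CHSH inequality. Let $Z$ be essential, and let $\C_0$ be the side of its boundary that contains neither $\emptyset$ nor $Y$. By (E1), $\C_0$ contains no singleton. Suppose that some path enters $\C_0$ twice. Then $n=5$, and the path is in $\C_0$ at sizes $2$ and $4$ but not at size $3$. Its last two arcs cross the boundary in opposite directions, and the last arc blocks the preceding one. This contradicts (E2).

So each path uses either no boundary arc, or exactly one arc of $\In(\C)$ and one of $\Out(\C)$. Let $\B$, $\B_1$, and $\B_2$ be the sets of rankings whose paths use an arc of $\Out(\C)$, $Z_{+-}$, and $Z_{--}$, respectively. These sets are observable, and $\B_1,\B_2\subseteq\B$. Let $\A$ consist of the four rankings $\succ_{st}$, let $\A_1$ consist of those with $s=+$, and let $\A_2$ consist of those with $t=+$. Then (\ref{eq:chsh}) is (\ref{eq:delta}).

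\medskip
\noindent\textbf{Case 2:} $n\ge6$. Let $Y=\{1,\dots,n\}$ and $\C=\{\{1,2\},\{1,2,3\},\{1,2,3,4\}\}$. Each node of $\C$ has at least two arcs in $\In(\C)$ and at least two in $\Out(\C)$. Choose a test $Z$ such that each node of $\C$ has an arc in each of the four sets, and such that $Z_{++}$ contains the arcs $\{1\}\to\{1,2\}$ and $\{1,2,4\}\to\{1,2,3,4\}$.

The collection $\C$ has at most one node of each size. So every interior node outside $\C$ has an entering arc and a leaving arc off the boundary. This makes the complement of $\C$ connected, and $\C$ is connected as well. By Remark \ref{rem:simple}, $Z$ is essential.

A path that begins by adding $1,2,3,4$ uses one arc of $Z_{++}$, and a path that begins by adding $1,2,4,3$ uses two. By Remark \ref{rem:meaning}, $\delta(Z)$ takes both of the values $1$ and $2$ on single pairs of rankings. It is therefore not a multiple of the left side of any CHSH inequality.

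By Theorem \ref{thm:four}(b), $\delta(Z)\ge0$ defines a facet. In the relative interior of this facet, each CHSH inequality is then strict, unless its left side is identically zero. There are finitely many CHSH inequalities. So the dataset constructed in Step 3 of Appendix \ref{app:b} can be chosen to satisfy all of them. It has $K\ge0$ and is not RU-rationalizable. \qed

\subsection{Proof of Proposition \ref{prop:junction}}

The marginal BM polynomials form a nonnegative flow, so $H$ is a union of paths. Along a path, $\alpha$ is nondecreasing and $\beta$ is nonincreasing. If an arc of $H$ joins two nodes with $\alpha=\beta=2$, it is the only arc of $H$ leaving its tail and the only one entering its head. Hence these nodes form disjoint segments, and by monotonicity a path meets at most one of them.

A predecessor in $H$ of the first node of a junction has $\beta\ge2$ and is not in a junction, so it has $\alpha=1$. Thus exactly two arcs of $H$ enter the junction. In the same way, exactly two leave it. Four paths of $H$ pass through the junction, one for each pair of a leaving arc $s$ and an entering arc $t$, and no other path of $H$ uses these arcs. Call these four arcs \emph{marked}.

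A path of $H$ that meets no junction has an arc whose tail has $\alpha=1$ and whose head has $\beta=1$. No other path of $H$ uses this arc. Mark one such arc for each of these paths.

We claim that a flow supported on $H$ that vanishes on all marked arcs is zero. By (F), write it as a combination of path flows in $H$. The coefficient of each path that meets no junction is zero. The four coefficients at a junction have the form $\lambda st$ for a constant $\lambda$. Such a combination is the zero flow, because the part of the path before the junction depends only on $t$ and the part after it only on $s$.

If the dataset is rationalizable, agent 1 uses only paths in $H$. So (\ref{eq:square}) has a nonnegative solution at each junction, and (\ref{eq:delta}) follows from (\ref{eq:identity}).

Conversely, suppose that (\ref{eq:delta}) holds. For $e\notin H$, the flow $K(e;\cdot)$ is nonnegative and has value zero, so it vanishes. Hence each $K(\cdot\,;e')$ is supported on $H$, and conservation gives $P_++P_-=Q_++Q_-$ at each junction. Proposition \ref{prop:essential} provides nonnegative flows $f_\succ$ for the four paths through each junction. For every other path of $H$, let $f_\succ=K(e;\cdot)$, where $e$ is its marked arc. The two sides of (\ref{eq:cone}) then agree on all marked arcs, so they are equal by the claim. \qed

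\subsection{Proof of Proposition \ref{prop:bounds}}

By Lemma \ref{lem:reduce} and (\ref{eq:cone}), the possible probabilities are the values of the flows $f$ with $l\le f\le u$. To decide whether $r$ is such a value, keep $\emptyset$ and $Y$ distinct, add an arc from $Y$ to $\emptyset$ with both bounds equal to $r$, and apply Hoffman's theorem.

The conditions for collections that contain both or neither of $\emptyset$ and $Y$ hold because $\rho$ is rationalizable. For a collection that contains $\emptyset$ but not $Y$, the condition is $r+l(\In\C)\le u(\Out\C)$. For one that contains $Y$ but not $\emptyset$, it is $l(\In\C)\le u(\Out\C)+r$. These are the stated bounds. \qed

\begin{thebibliography}{99}

\bibitem[Alon and V\~u(1997)]{AV} Alon, N. and V. H. V\~u (1997): ``Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs,'' \emph{Journal of Combinatorial Theory, Series A}, 79, 133--160.

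\bibitem[Block and Marschak(1960)]{BM} Block, H. D. and J. Marschak (1960): ``Random orderings and stochastic theories of responses,'' in \emph{Contributions to Probability and Statistics}, Stanford University Press, 97--132.

\bibitem[Chambers et al.(2024)]{CMT} Chambers, C. P., Y. Masatlioglu, and C. Turansick (2024): ``Correlated choice,'' \emph{Theoretical Economics}, 19, 1087--1117.

\bibitem[Clauser and Horne(1974)]{CH} Clauser, J. F. and M. A. Horne (1974): ``Experimental consequences of objective local theories,'' \emph{Physical Review D}, 10, 526--535.

\bibitem[Clauser et al.(1969)]{CHSH} Clauser, J. F., M. A. Horne, A. Shimony, and R. A. Holt (1969): ``Proposed experiment to test local hidden-variable theories,'' \emph{Physical Review Letters}, 23, 880--884.

\bibitem[De Loera and Onn(2006)]{DO} De Loera, J. A. and S. Onn (2006): ``All linear and integer programs are slim 3-way transportation programs,'' \emph{SIAM Journal on Optimization}, 17, 806--821.

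\bibitem[Falmagne(1978)]{Falmagne} Falmagne, J.-C. (1978): ``A representation theorem for finite random scale systems,'' \emph{Journal of Mathematical Psychology}, 18, 52--72.

\bibitem[Fine(1982)]{Fine} Fine, A. (1982): ``Hidden variables, joint probability, and the Bell inequalities,'' \emph{Physical Review Letters}, 48, 291--295.

\bibitem[Fiorini(2004)]{Fiorini} Fiorini, S. (2004): ``A short proof of a theorem of Falmagne,'' \emph{Journal of Mathematical Psychology}, 48, 80--82.

\bibitem[Hoffman(1960)]{Hoffman} Hoffman, A. J. (1960): ``Some recent applications of the theory of linear inequalities to extremal combinatorial analysis,'' \emph{Proceedings of Symposia in Applied Mathematics}, 10, 113--127.

\bibitem[Itai(1978)]{Itai} Itai, A. (1978): ``Two-commodity flow,'' \emph{Journal of the ACM}, 25, 596--611.

\bibitem[Kashaev et al.(2023)]{KAPG} Kashaev, N., V. H. Aguiar, M. Pl\'avala, and C. Gauthier (2023): ``Dynamic and stochastic rational behavior,'' arXiv:2302.04417.

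\bibitem[Kashaev et al.(2026)]{KPA} Kashaev, N., M. Pl\'avala, and V. H. Aguiar (2026): ``Entangled vs.\ separable choice,'' arXiv:2403.09045, version of December 2026.

\bibitem[Kono et al.(2023)]{KSS} Kono, H., K. Saito, and A. Sandroni (2023): ``Random utility with unobservable alternatives,'' arXiv:2302.03913.

\bibitem[Li(2022)]{Li} Li, R. (2022): ``Dynamic random choice,'' arXiv:2102.00143.

\bibitem[M\"utze(2016)]{Mutze} M\"utze, T. (2016): ``Proof of the middle levels conjecture,'' \emph{Proceedings of the London Mathematical Society}, 112, 677--713.

\bibitem[Pironio(2014)]{Pironio} Pironio, S. (2014): ``All CHSH polytopes,'' arXiv:1402.6914.

\bibitem[Popescu and Rohrlich(1994)]{PR} Popescu, S. and D. Rohrlich (1994): ``Quantum nonlocality as an axiom,'' \emph{Foundations of Physics}, 24, 379--385.

\bibitem[Turansick(2022)]{Turansick} Turansick, C. (2022): ``Identification in the random utility model,'' \emph{Journal of Economic Theory}, 203, 105489.

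\end{thebibliography}

\end{document}
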